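\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\jjj}{\mathcal{J}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\bt}{\nn^{<\nn}}
\newcommand{\sg}{\sigma}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}

\title[On two dichotomies for orthogonal families]{On two dichotomies for definable orthogonal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two dichotomies of P. Dodos and
V. Kanellopoulos for an analytic family orthogonal to a $C$-measurable
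M-family. The theorems of Hindman and Milliken and the dichotomies for
analytic gaps are not used. Beyond elementary facts, we quote only that
the Souslin operation preserves the Baire property.
\end{abstract}

\maketitle


\section{Introduction}

Let $\aaa$ and $\bbb$ be families of infinite subsets of $\nn$. They are
\textit{orthogonal} when no member of $\aaa$ has infinite intersection
with a member of $\bbb$. S. Todor\v{c}evi\'{c} \cite{To1} proved that two
analytic, hereditary, orthogonal families can be separated by countably
many sets unless they contain a perfect Lusin gap. P. Dodos and
V. Kanellopoulos \cite{DK} found that one of the two families may be merely
$C$-measurable, provided that it has the following property, which goes
back to A. R. D. Mathias \cite{Ma}.

\begin{defn}
\label{d1} A hereditary family $\bbb$ is an M-family if, whenever
$B_0,B_1,\ldots\in\bbb$, some $B\in\bbb$ is almost included in
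$\bigcup_{i\geq k}B_i$ for each $k\in\nn$.
\end{defn}

Their main result reads as follows (the terminology is recalled in \S 2).
It has since been applied in Banach space theory \cite{Do}.
\medskip

\noindent \textbf{Theorem I} (\cite{DK})\textbf{.} \textit{Let
$\aaa,\bbb$ be hereditary and orthogonal families of infinite subsets of
$\nn$, with $\aaa$ analytic and $\bbb$ a $C$-measurable M-family. Then
\begin{enumerate}
\item[(i)] $\aaa$ is countably generated in $\bbb^\perp$, or
\item[(ii)] $(\aaa,\bbb)$ contains a perfect Lusin gap.
\end{enumerate}}
\medskip

\noindent They also obtained a companion dichotomy, which generalizes a
theorem of A. Krawczyk \cite{Kra}.
\medskip

\noindent \textbf{Theorem II} (\cite{DK})\textbf{.} \textit{Under the
hypotheses of Theorem I,
\begin{enumerate}
\item[(i)] $\aaa$ is countably generated in $\bbb^\perp$, or
\item[(ii)] some one-to-one map $\psi:\bt\to\nn$ sends every infinite chain
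to a member of $\aaa$, and every infinite subset of a well-founded subtree
of $\bt$ to a member of $\bbb^{\perp\perp}$.
\end{enumerate}}
\medskip

The proofs in \cite{DK}, which are the only ones we know in this
generality, start from a tree supplied by \cite[Theorem 3]{To1}. They then
apply the $C$-measurable form of K. Milliken's theorem \cite{Mil} on block
sequences, and so they rest on Hindman's theorem and on an Ellentuck-type
theory built over it. The gap is finally obtained either from
Todor\v{c}evi\'{c}'s theorem on analytic pairs or by a direct construction
\cite[Remark 1]{DK}.

Our purpose is to prove both theorems from first principles, with no
partition theorem for finite unions. We use instead the Ramsey property of
ultrafilter trees, due to A. Louveau \cite{Lo} and Todor\v{c}evi\'{c}
\cite[Chapter 7]{To2}. Its only pigeonhole principle is that an ultrafilter
contains a set or its complement, and its proof takes two paragraphs. For
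Theorem I the new point is the choice of the ultrafilters: they are the
filters of punctured neighborhoods in a maximal topology on the tree.
Because the relevant sets are open, we find in a homogeneous tree both a
chain with all its subchains and the pairs of branches that make up a Lusin
gap. For Theorem II we use one ultrafilter on $\nn$ at a time, and we
construct $\psi$ directly, with no subsequent thinning.

We keep two ideas of \cite[Lemmas 7 and 15]{DK}, which have a precursor in
\cite{ADK}. One is to homogenize first and to determine the color
afterwards from the M-property. The other is to read the nodes that leave
a branch from later entries of the same branch; our map $B$ in (\ref{e2})
is a variant of their map $\Delta$. The proof of Theorem II follows
Krawczyk \cite{Kra} in growing a tree from a form of bisequentiality.

The tools, all of them known, are proved in \S 2. Theorem I is proved in
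\S 3 and Theorem II in \S 4. These two sections are independent of each
other.


\section{Preliminaries}

\subsection{Families and gaps} Families of infinite subsets of $\nn$ carry
the topology of $2^\nn$. Such a family is \textit{hereditary} if it contains
all infinite subsets of its members. We write $X\subseteq^* Y$, and say that
$X$ is almost included in $Y$, if $X\setminus Y$ is finite. The family
$\bbb^\perp$ consists of the infinite sets having finite intersection with
each member of $\bbb$. We say that $\aaa$ is \textit{countably generated} in
$\bbb^\perp$ if $\bbb^\perp$ has a countable subfamily such that each
$A\in\aaa$ is almost included in one of its members. A \textit{perfect Lusin
gap} in $(\aaa,\bbb)$ is a continuous injection $x\mapsto(A_x,B_x)$ of
$2^\nn$ into $\aaa\times\bbb$ such that $A_x\cap B_x=\varnothing$ for all $x$,
and $(A_x\cap B_y)\cup(A_y\cap B_x)\neq\varnothing$ whenever $x\neq y$.

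The \textit{$C$-measurable} subsets of a Polish space form the least
$\sg$-algebra containing the open sets and closed under the Souslin
operation. Their preimages under continuous maps with closed domain are
again $C$-measurable. By Nikodym's theorem \cite[29.14]{Ke}, in any
topological space the sets with the Baire property are closed under the
Souslin operation. Hence a $C$-measurable set has the Baire property in every
topology finer than the Polish one.

\textit{From now on $\aaa$ and $\bbb$ are as in Theorem I, and $\aaa$ is not
countably generated in $\bbb^\perp$.} Call a subset of $\nn$
\textit{positive} if it includes a member of $\bbb$. Since $\bbb$ is
hereditary, the non-positive sets are the finite sets and the members of
$\bbb^\perp$, and they form an ideal. We use Definition \ref{d1} only through
the following consequence.
\begin{enumerate}
\item[(M)] If $(X_k)_k$ is a decreasing sequence of positive sets, then some
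$B\in\bbb$ satisfies $B\subseteq^* X_k$ for all $k$.
\end{enumerate}

\subsection{Trees and ultrafilters} Sequences are indexed from $0$. We write
$|s|$ for length, $s\con a$ for concatenation, $x|n$ for the initial segment
of length $n$, and $\sqsubseteq$, $\sqsubset$ for extension and proper
extension.

Let $X$ be a countable discrete space, and let an ultrafilter $p_s$ on $X$
be given for each $s\in X^{<\nn}$. A \textit{guide} is a function $f$ with
$f(s)\in p_s$ for all $s\in X^{<\nn}$. We put
\[ [s,f]=\{x\in X^\nn: s\sqsubset x \text{ and } x(n)\in f(x|n)
\text{ for all } n\geq|s|\} \]
and $[f]=[\varnothing,f]$. These sets are nonempty and closed. The next
result is part of the ultra-Ellentuck theorem (\cite{Lo},
\cite[Chapter 7]{To2}).

\begin{thm}
\label{t2} For every $C$-measurable $\ddd\subseteq X^\nn$ there is a guide
$f$ such that $[f]\subseteq\ddd$ or $[f]\cap\ddd=\varnothing$.
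\end{thm}
\begin{proof}
The pointwise intersection of two guides is a guide, and
$[x|n,f]\subseteq[s,f]$ whenever $x\in[s,f]$ and $n\geq|s|$. So the sets
$[s,f]$ form a basis of a topology finer than the product topology. We work
in this topology. Given an open set $O$, say that $s$ \textit{accepts} if
$[s,f]\subseteq O$ for some guide $f$. If the set
$Y=\{a: s\con a \text{ accepts}\}$ belongs to $p_s$, then $s$ accepts: put
$f(s)=Y$, and from each $s\con a$ with $a\in Y$ onwards follow a guide
witnessing that $s\con a$ accepts. Hence there is a guide $h$ such that, if
$s$ does not accept, then neither does $s\con a$ for any $a\in h(s)$. For
such $s$ we have $[s,h]\cap O=\varnothing$, since all long enough initial
segments of a point of $O$ accept. We have shown the following.
\begin{enumerate}
\item[$(*)$] For every open $O$ and every $s$, some $[s,f]$ is included in
$O$ or disjoint from $O$.
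\end{enumerate}

As $\ddd$ has the Baire property, there are an open set $O$ and dense open
sets $G_n$ such that $\ddd$ and $O$ agree on $\bigcap_n G_n$. By $(*)$,
choose a guide $h$ with $[h]\subseteq O$ or $[h]\cap O=\varnothing$. By $(*)$
and density, choose for every $s$ a guide $f_s$ with
$[s,f_s]\subseteq G_{|s|}$. Put
$f(t)=h(t)\cap\bigcap_{s\sqsubseteq t}f_s(t)$. If $x\in[f]$, then
$x\in[x|n,f_{x|n}]\subseteq G_n$ for all $n$. Thus
$[f]\subseteq[h]\cap\bigcap_nG_n$, and $f$ is as required.
\end{proof}

\subsection{Maximal topologies} The following lemma belongs to the theory of
E. Hewitt \cite{He} and E. K. van Douwen \cite{vD}.

\begin{lem}
\label{l3} Every $T_1$ topology without isolated points on a set $X$ has a
refinement in which, for every $t\in X$, the family
\[ \uuu_t=\{Z\subseteq X: Z\cup\{t\} \text{ is a neighborhood of } t\} \]
is an ultrafilter.
\end{lem}
\begin{proof}
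By Zorn's lemma, take a refinement which is maximal among those without
isolated points. Each $\uuu_t$ is then a proper filter. Every subspace
without isolated points is open, because declaring it open isolates no point
of $X$.

Let $Z\subseteq X$. If a nonempty open set $U$ misses the interior of $Z$,
then $U\setminus Z$ is dense in $U$, so it has no isolated points, so it is
open. Thus the interiors of $Z$ and $X\setminus Z$ have dense union, and $t$
lies in the closure of one of them, say $W$. Then $W\cup\{t\}$ has no
isolated points and so is open. Hence $Z$ or $X\setminus Z$ belongs
to $\uuu_t$.
\end{proof}

\subsection{Schemes} The analyticity of $\aaa$ enters through the usual
kernel argument (compare \cite{To1} and \cite[\S 3]{GN}).

\begin{lem}
\label{l4} There are a nonempty closed set $F\subseteq\nn^\nn$ and a
continuous map $g:F\to\aaa$ such that the set
$S(V)=\bigcup_{z\in V}g(z)$ is positive for every nonempty relatively open
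$V\subseteq F$.
\end{lem}
\begin{proof}
Let $g:\nn^\nn\to\aaa$ be a continuous surjection. Call $Z\subseteq\nn^\nn$
small if $\{g(z):z\in Z\}$ is countably generated in $\bbb^\perp$. The small
sets form a proper $\sg$-ideal, so the union of all small open sets is small
and its complement $F$ is nonempty. Suppose that $W$ is open and $S(W\cap F)$
is not positive. Then $W\cap F$ is small, hence so is $W$, and therefore
$W\cap F=\varnothing$.
\end{proof}

Fix $F$ and $g$, and give $F$ its usual complete metric. A \textit{scheme}
consists of a one-to-one map $\psi:\bt\to\nn$ and nonempty clopen subsets
$U_t$ $(t\in\bt)$ of $F$ such that $U_{t\con k}\subseteq U_t$ for all $t,k$ and
\begin{equation}
\label{e1} \mathrm{diam}(U_t)\leq 2^{-|t|}, \qquad
\psi(t)\in g(z) \ \text{ for all } z\in U_t.
\end{equation}
Every scheme has the following property.
\begin{enumerate}
\item[(P1)] $\psi(C)\in\aaa$ for every infinite chain $C$ of $\bt$.
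\end{enumerate}
Indeed, there is a point $z\in\bigcap_{t\in C}U_t$, and
$\psi(C)\subseteq g(z)$.

We shall build schemes node by node, along an enumeration of $\bt$ in which
each node comes after its predecessors. Let $V\subseteq F$ be open, and let
$X\subseteq\nn$ be such that $X\cap S(V)$ is infinite. To \textit{fill $t$
from $(V,X)$} is to choose a value $\psi(t)\in X\cap S(V)$ not used before,
and a nonempty clopen set $U_t\subseteq V$ satisfying (\ref{e1}). This can be
done, since $\{z\in V:\psi(t)\in g(z)\}$ is nonempty and open.


\section{Proof of Theorem I}

Fill the root from $(F,\nn)$. Once $t$ is filled, choose $B_t\in\bbb$ with
$B_t\subseteq S(U_t)$, and fill each $t\con k$, when its turn comes, from
$(U_t,B_t)$. The resulting scheme satisfies (P1) and
\begin{enumerate}
\item[(P2)] $\{\psi(t\con k):k\in\nn\}\in\bbb$ for every $t\in\bt$.
\end{enumerate}

Let $\Sigma\subseteq\bt$ be the tree of strictly increasing sequences, and
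put $\Sigma_t=\{u\in\Sigma:t\sqsubseteq u\}$. Fix a non-principal
ultrafilter $q$ on $\nn$. The sets $O\subseteq\Sigma$ such that
$\{n:t\con n\in O\}\in q$ for all $t\in O$ form a $T_1$ topology without
isolated points, in which every $\Sigma_t$ is open (this is the familiar
topology of the space $\mathrm{Seq}(q)$). Refine it by Lemma \ref{l3} to a
topology $\tau$, with ultrafilters $\uuu_t$ $(t\in\Sigma)$. They have the
following properties.
\begin{enumerate}
\item[(P3)] A $\tau$-open set belongs to $\uuu_t$ for each of its points $t$.
\item[(P4)] If $Z\in\uuu_t$, then
$\{n: Z\cap\Sigma_{t\con n}\neq\varnothing\}\in q$.
\end{enumerate}
The first is clear. For the second, let $Q\in q$. The set
$\{t\}\cup\bigcup_{n\in Q}\Sigma_{t\con n}$ is open, so
$\bigcup_{n\in Q}\Sigma_{t\con n}$ belongs to $\uuu_t$ and meets $Z$. Thus
the set in (P4) meets every member of $q$, and so belongs to $q$.

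The space $\Sigma^\nn$ will carry the product of the \textit{discrete}
topologies. Let $\mathbf{C}$ be its closed subset consisting of all
$\bc=(t_n)_n$ with $t_0\sqsubset t_1\sqsubset\cdots$. For such a $\bc$ let
$\sg_\bc=\bigcup_nt_n\in\nn^\nn$, and define
\begin{equation}
\label{e2} A(\bc)=\{\psi(\sg_\bc|n):n\in\nn\}, \qquad
B(\bc)=\big\{\psi\big(t_{2k}\con\sg_\bc(|t_{2k+1}|)\big):k\in\nn\big\}.
\end{equation}
Both sets are infinite, both depend continuously on $\bc$, and
$A(\bc)\in\aaa$ by (P1). Moreover $A(\bc)\cap B(\bc)=\varnothing$, because
$\sg_\bc(|t_{2k+1}|)>\sg_\bc(|t_{2k}|)$ and $\psi$ is one-to-one.

For $\bs\in\Sigma^{<\nn}$ let $\ell(\bs)$ be the last term of $\bs$, or the
root of $\Sigma$ if $\bs$ is empty. In this section guides are taken with
respect to the ultrafilters $p_\bs=\uuu_{\ell(\bs)}$.

\begin{lem}
\label{l5} There is a guide $f$ with $\tau$-open values such that
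$[f]\subseteq\mathbf{C}$ and $B(\bc)\in\bbb$ for all $\bc\in[f]$.
\end{lem}
\begin{proof}
Apply Theorem \ref{t2} to the $C$-measurable set
$\ddd=\{\bc\in\mathbf{C}:B(\bc)\in\bbb\}$. Shrinking the values of the guide
$f$ so obtained, we may assume that each $f(\bs)$ has the form
$O\setminus\{\ell(\bs)\}$, where $O$ is $\tau$-open and
$\ell(\bs)\in O\subseteq\Sigma_{\ell(\bs)}$. Then the values of $f$ are
$\tau$-open and $[f]\subseteq\mathbf{C}$. It remains to show that $[f]$
meets $\ddd$.

Choose recursively a node $t_n$ in the $\tau$-open set
\[ O_n=\bigcap\{f(\bs):\bs \text{ is a possibly empty subsequence of }
(t_0,\ldots,t_{n-1})\}. \]
This is possible: $O_0=f(\varnothing)$ is nonempty, and
$O_{n+1}\in\uuu_{t_n}$ by (P3), as it is the intersection of $O_n$ with
finitely many sets of the form $f(\bs\con t_n)$. By construction, every
infinite subsequence of $(t_n)_n$ lies in $[f]$. Let $\sg=\bigcup_nt_n$ and
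\[ X_k=\big\{\psi\big(t_i\con\sg(|t_j|)\big):k\leq i<j\big\}. \]
These sets decrease, and they are positive by (P2), since $\sg$ is
one-to-one. By (M), some $B\in\bbb$ meets all of them. So there are
$i_0<j_0<i_1<j_1<\cdots$ with $\psi\big(t_{i_k}\con\sg(|t_{j_k}|)\big)\in B$
for all $k$. The sequence $\bc=(t_{i_0},t_{j_0},t_{i_1},t_{j_1},\ldots)$ has
$\sg_\bc=\sg$, and so $B(\bc)\subseteq B$. Hence $\bc\in[f]\cap\ddd$.
\end{proof}

Fix a guide $f$ as in Lemma \ref{l5}.

\begin{lem}
\label{l6} Every nonempty relatively open subset of $[f]$ contains points
$\bc$ and $\bd$ with $B(\bc)\cap A(\bd)\neq\varnothing$.
\end{lem}
\begin{proof}
The given set includes $[\bs,f]$ for some $\bs$ of even length. Pick
$t\in f(\bs)$ and $u\in f(\bs\con t)$. Then $f(\bs)\in\uuu_t$ by (P3), while
$f(\bs\con t\con u)\in\uuu_u$. By (P4), there is a single $n\in\nn$ for which
we can find nodes
\[ v\in f(\bs)\cap\Sigma_{t\con n} \quad\text{and}\quad
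w\in f(\bs\con t\con u)\cap\Sigma_{u\con n}. \]
Take $\bc\in[\bs\con t\con u\con w,f]$ and $\bd\in[\bs\con v,f]$. Both belong
to $[\bs,f]$. Since $\sg_\bc(|u|)=n$ and $t\con n\sqsubset\sg_\bd$, we have
$\psi(t\con n)\in B(\bc)\cap A(\bd)$.
\end{proof}

The condition $B(\bc)\cap A(\bd)\neq\varnothing$ is open in $(\bc,\bd)$. So
Lemma \ref{l6} yields, recursively, nonempty relatively clopen sets
$K_r\subseteq[f]$ $(r\in2^{<\nn})$, of diameter at most $2^{-|r|}$ in the
usual complete metric, such that $K_{r\con0}\cup K_{r\con1}\subseteq K_r$ and
\[ B(\bc)\cap A(\bd)\neq\varnothing \quad\text{for all }
\bc\in K_{r\con0} \text{ and } \bd\in K_{r\con1}. \]
For $x\in2^\nn$ let $\bc_x$ be the point of $\bigcap_nK_{x|n}$. Then
$x\mapsto\big(A(\bc_x),B(\bc_x)\big)$ is a continuous map into
$\aaa\times\bbb$, and $A(\bc_x)\cap B(\bc_x)=\varnothing$. If $x$ precedes
$y$ lexicographically, then $B(\bc_x)\cap A(\bc_y)\neq\varnothing$, and in
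particular $A(\bc_x)\neq A(\bc_y)$. This map is therefore a perfect Lusin
gap, and Theorem I is proved.

\begin{rem}
The choice of the nodes $t_n$ in Lemma \ref{l5} is modeled on the
Galvin--Glazer proof of Hindman's theorem, with (P3) in the role of
idempotence. No semigroup is needed here because the ultrafilters $\uuu_t$
need not be translates of a single one. For Lemma \ref{l6} it suffices that
they all project to $q$ on the next coordinate.
\end{rem}


\section{Proof of Theorem II}

We begin with a version, for $C$-measurable M-families, of
Todor\v{c}evi\'{c}'s theorem that analytic selective ideals are bisequential
\cite[Theorem 7.53]{To2}. The use of ultrafilter trees for this purpose is
also his.

\begin{lem}
\label{l7} Let $p$ be an ultrafilter on $\nn$ consisting of positive sets.
There is a decreasing sequence $(X_k)_k$ in $p$ such that every infinite set
which is almost included in each $X_k$ is positive.
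\end{lem}
\begin{proof}
Apply Theorem \ref{t2}, with $p_s=p$ for all $s$, to the set $\ddd$ of
strictly increasing sequences whose range belongs to $\bbb$. Since $p$ is
non-principal, we may shrink the resulting guide $f$ so that all members of
$[f]$ are strictly increasing. Enumerate $\bt$ as $(s_i)_i$ and put
$X_k=\bigcap_{i\leq k}f(s_i)$.

An infinite set $Y$ which is almost included in each $X_k$ meets every
$f(s)$, and so it includes the range of a member of $[f]$. By (M), one such
$Y$ belongs to $\bbb$. Hence $[f]$ meets $\ddd$, and so $[f]\subseteq\ddd$.
It follows that every such $Y$ is positive.
\end{proof}

\begin{defn}
\label{d8} Let $U$ be a nonempty open subset of $F$. A set $X\subseteq\nn$
is large on $U$ if $X\cap S(V)$ is positive for every nonempty open
$V\subseteq U$.
\end{defn}

\begin{lem}
\label{l9} Let $X$ be large on $U$. There are sets
$X\supseteq X_0\supseteq X_1\supseteq\cdots$ and nonempty open sets
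$V_k\subseteq U$ such that $X_k$ is large on $V_k$ for all $k$, and every
infinite set which is almost included in each $X_k$ is positive.
\end{lem}
\begin{proof}
Let $\jjj$ consist of the sets which are large on no nonempty open subset of
$U$. It is closed under subsets, it contains all non-positive sets, and
$X\notin\jjj$. It is also closed under finite unions. Indeed, if $Y\cup Z$ is
large on $V$ and $Y$ is not, then $Y\cap S(W)$ is non-positive for some
nonempty open $W\subseteq V$, and so $Z$ is large on $W$. Hence there is an
ultrafilter $p$ with $X\in p$ and $p\cap\jjj=\varnothing$. Take the sets
given by Lemma \ref{l7} and intersect them with $X$. The resulting sets $X_k$
are not in $\jjj$, which provides the sets $V_k$.
\end{proof}

We build a scheme together with pairs $(V_t,X_t)$ such that $X_t$ is large on
$V_t$. By Lemma \ref{l4}, we may start with
$(V_\varnothing,X_\varnothing)=(F,\nn)$. When the turn of $t$ comes, fill it
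from $(V_t,X_t)$. Then apply Lemma \ref{l9} to $X_t$ and $U_t$ to obtain the
pairs $(V_{t\con k},X_{t\con k})$ for all $k\in\nn$. Note that
$\psi(w)\in X_w\subseteq X_t$ whenever $t\sqsubseteq w$.

By (P1), the map $\psi$ sends infinite chains to members of $\aaa$. Let $W$
be an infinite subset of a well-founded subtree of $\bt$. By K\"{o}nig's
lemma, some node $t$ has infinitely many immediate successors in the downward
closure of $W$. So there are $k_0<k_1<\cdots$ and $w_i\in W$ with
$t\con k_i\sqsubseteq w_i$. Then $\psi(w_i)\in X_{t\con k_i}$, so the
infinite set $\{\psi(w_i):i\in\nn\}$ is almost included in each
$X_{t\con k}$. Hence $\psi(W)$ is positive. The same applies to every
infinite subset of $W$, and so $\psi(W)$ has finite intersection with every
member of $\bbb^\perp$. That is, $\psi(W)\in\bbb^{\perp\perp}$, and
Theorem II is proved.


\end{document}
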